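\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{A uniform $L^{5/4}$--$L^5$ convolution theorem\\ for convex hypersurfaces in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider convolution with the affine surface measure of an arbitrary convex hypersurface in $\R^4$. We prove the endpoint estimate from $L^{5/4}$ to $L^5$ with an absolute constant, assuming neither smoothness nor a bound on intersection multiplicities. Such bounds are replaced by the uniqueness of solutions of convex minimisation problems.
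\end{abstract}

\tableofcontents

\section{Introduction and first remarks}

\subsection{Introduction}

Let $S$ be a convex hypersurface in $\R^n$, that is, a relatively open part of the boundary of a convex set with interior points. By Alexandrov's theorem, its Gaussian curvature $\kappa$ exists almost everywhere with respect to the surface measure $\sigma$. The \emph{affine surface measure} is $d\mu=\kappa^{1/(n+1)}d\sigma$. We are interested in the inequality
\begin{equation}\label{main}
\|f*\mu\|_{n+1}\le C\|f\|_{\frac{n+1}{n}},
\end{equation}
and in the question whether $C$ can be chosen independently of $S$.

For compact smooth hypersurfaces of non-vanishing curvature, \eqref{main} is the classical theorem of Strichartz [S] and Littman [L], with a constant depending on $S$. The use of affine weights to compensate for degenerate curvature in convolution estimates goes back to Drury [D], and Oberlin [O1] obtained a uniform result for a class of convex plane curves. In [O2], Oberlin proved \eqref{main} in all dimensions for characteristic functions, under a multiplicity hypothesis. The strong type estimate is due to Gressman [G]. His constant depends on two numbers: the multiplicity of the Gauss map, and the largest number of points in which $n$ translates of $S$ meet transversally. This covers convex curves as well as algebraic hypersurfaces of bounded degree.

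Convexity controls the first number, but for $n\ge3$ it does not control the second. Indeed, $n$ translates of a paraboloid can share a whole curve, and a small perturbation breaks this curve into as many transversal intersection points as we like. The results in [ISS] for convex hypersurfaces require smoothness and finite type, and those in [BGT] involve an average over all rotations of $S$. Whether convexity alone suffices for \eqref{main} is the convolution counterpart of the universal restriction problem studied by Carbery and Ziesler [CZ]. We answer this question for $n=4$.

Our proof uses changes of variables built from several translates of $S$, in the tradition of [O2], [G] and Christ [C]. It also borrows the exclusion of dichotomy from Lions [Li], and the use of cuttings for incidence bounds from [CEGSW]. The main new ingredient is Lemma~\ref{stars}. There we use fewer than four translates at a time and add a convex combination of their slopes as a further variable. The resulting maps are injective, and the Jacobians of two of them together control the curvature.

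\subsection{The main theorem and its sharpness}

\begin{theorem}\label{thm}
There is an absolute constant $C$ such that the affine surface measure $\mu$ of every convex hypersurface in $\R^4$ satisfies
\[
\|f*\mu\|_{L^5(\R^4)}\le C\|f\|_{L^{5/4}(\R^4)}\qquad\text{for all } f\in L^{5/4}(\R^4).
\]
\end{theorem}

No other pair of exponents $(p,q)$ admits a uniform estimate, even for spheres. Dilation forces $\frac1p-\frac1q=\frac35$. Testing on a small ball then gives $p\ge\frac54$, and duality gives $q\le5$. The weight cannot be enlarged either: on smooth hypersurfaces, a smooth density satisfying \eqref{main} is dominated by a multiple of the affine one [O2].

In particular, the theorem of Strichartz and Littman holds for $\sigma$ on every convex hypersurface in $\R^4$ with $\kappa\ge c>0$ almost everywhere. We do not settle the dimensions $n\ge5$; the obstacle is described in Section~\ref{dim}.

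\section{Reduction of the theorem}

It suffices to treat smooth graphs. Let $\Phi\in C^\infty(\R^3)$ have positive definite Hessian, and put
\[
\Gamma(u)=(u,\Phi(u)),\quad v(u)=\nabla\Phi(u),\quad \nu(u)=(1,v(u)),\quad K(u)=\det D^2\Phi(u).
\]

\begin{theorem}\label{graph}
Let $U\subset\R^3$ be compact, and let $f,g\ge0$ be simple functions of bounded support with $\|f\|_{5/4}=\|g\|_{5/4}=1$. Then
\[
m_0:=\int_{\R^4}\int_U f(x)\,g(x+\Gamma(u))\,K(u)^{1/5}\,du\,dx
\]
is bounded by an absolute constant.
\end{theorem}

To deduce Theorem~\ref{thm}, split $S$ into eight parts, according to which coordinate of an outer unit normal has modulus at least $\frac12$, and to its sign. After a permutation of coordinates and a reflection, each part lies in the graph of a convex Lipschitz function $\Phi:\R^3\to\R$, namely the supremum of the corresponding supporting affine functions. On this part $d\mu=(\det D^2\Phi)^{1/5}du$, with the Alexandrov Hessian. Mollify $\Phi$ at scale $\delta$ and add $\delta|u|^2$. As $\delta\to0$, these functions converge locally uniformly to $\Phi$, and their Hessians converge almost everywhere to $D^2\Phi$. For continuous compactly supported $f,g\ge0$ the bilinear estimate now follows from Theorem~\ref{graph} and Fatou's lemma, and the general case follows by density and duality.

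\subsection{Edges}

An \emph{edge} is a pair $e=(x,u)\in\R^4\times U$ whose endpoints $x$ and $y=x+\Gamma(u)$ satisfy $f(x)g(y)>0$. We call $v=v(u)$ its \emph{slope}, and we set
\begin{gather*}
dm=f(x)g(y)K^{1/5}\,dx\,du,\qquad d\alpha=f^{5/4}dx,\qquad d\beta=g^{5/4}dy,\\
\lambda=(f(x)g(y))^{1/4}K^{-1/5},\qquad N=\lambda\nu\in\R^4 .
\end{gather*}
Let $\cE$ be a set of edges with $m(\cE)>0$, all having $x\in E$ and $y\in F$. We associate with it the probability measure $\pi=m|_\cE/m(\cE)$ and the quantities
\[
\iota=\frac{m(\cE)}{\alpha(E)\beta(F)},\qquad Q=m(\cE)\,\iota^4,\qquad
a_E=\frac{f^{5/4}\chi_E}{\alpha(E)},\qquad b_F=\frac{g^{5/4}\chi_F}{\beta(F)} .
\]
Write the laws of $y$ and $x$ under $\pi$ as $d(y)b_F(y)\,dy$ and $d'(x)a_E(x)\,dx$. Then
\begin{equation}\label{deg}
\pi(d(y)\le t)\le t,\qquad \pi(d'(x)\le t)\le t .
\end{equation}
Since $\lambda\,dm=f(x)^{5/4}g(y)^{5/4}dx\,du$, the following identities hold on $\cE$:
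\begin{gather}
a_E(y-\Gamma(u))\,du=\iota\, d(y)\,\lambda\,\pi(du\,|\,y),\qquad
b_F(x+\Gamma(u))\,du=\iota\, d'(x)\,\lambda\,\pi(du\,|\,x),\label{cond}\\
K\,dx\,du=m(\cE)\lambda^{-4}\,d\pi,\qquad a_E(x)b_F(y)=(\iota\lambda)^5K/Q.\label{ident}
\end{gather}
The reflection $(x,y)\mapsto(-y,-x)$ preserves $u$ and interchanges the roles of the two endpoints.

\subsection{The core of the argument}

We argue by contradiction along a sequence of data, whose index is suppressed. All limits refer to this sequence. Constants $c,C$ do not depend on the index, and finitely many terms may always be dropped. For non-negative random variables we write $X\lesssim Y$ if
\[
\lim_{M\to\infty}\limsup\,\PP(X>MY)=0 .
\]
Finitely many such relations may be added and multiplied. By Markov's inequality, $\EE X\le C$ implies $X\lesssim1$, and by \eqref{deg} we have $d(y),d'(x)\gtrsim1$. We fix
\[
\eps=\frac1{100},\qquad \gamma=\frac{4-4\eps}{5+8\eps}>\frac34 .
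\]

\begin{defi}
A sequence of data $(\Phi,U,f,g,\cE,E,F)$, together with numbers $\lambda_0>0$, $r\ge1$ and functions $h\ge0$ on $\R^4$ with $\int h\le2$, is \emph{regular} if
\begin{itemize}
\item[(R1)] $c\lambda_0\le\lambda\le\lambda_0$ and $|v|\le C$ on $\cE$;
\item[(R2)] $\lim_{\delta\to0}\limsup\,\sup_\Pi\pi(\dist(v,\Pi)\le\delta)=0$, where $\Pi$ runs over the planes in $\R^3$;
\item[(R3)] $\pi(x\in E',\,y\in F')\le C\big(\int_{E'}a_E\int_{F'}b_F\big)^\gamma$ for all $E'\subset E$, $F'\subset F$;
\item[(R4)] $\tau(y):=\int_Uh(y-\Gamma(u))\,|\nu(u)|\,du$ is almost surely positive, and $\tau(y)\gtrsim r\iota\lambda_0$.
\end{itemize}
\end{defi}

\begin{prop}\label{exist}
If Theorem~\ref{graph} is false, there is a regular sequence with $Q^2r\to\infty$.
\end{prop}

\begin{theorem}\label{core}
There is no regular sequence with $Q^2r\to\infty$.
\end{theorem}

These two statements imply Theorem~\ref{graph}. The first is proved in the next section, the second in Sections~\ref{est} and~\ref{end}.

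\section{Construction of a regular sequence}

Throughout this section we are given a sequence of data $(\Phi,U,f,g)$ with $m_0\to\infty$.

\subsection{An extremal problem}

We maximise $Q$, multiplied by a small power of a factor $R$. The purpose of this factor is to keep the vectors $N$ from spreading over many scales.

\begin{defi}
A \emph{configuration} consists of $\cE,E,F$ as above, a symmetric convex body $\Theta\subset\R^4$ containing $N$ for every edge of $\cE$, and functions
\[
0\le a\le f^{5/4}/\alpha(E),\qquad 0\le b\le g^{5/4}/\beta(F),\qquad \textstyle\int a\le1,\quad\int b\le1 .
\]
For an edge $e$ with endpoints $x,y$, let $W_e$ be the symmetric convex set with support function
\[
\ell\mapsto\int_U\big(a(y-\Gamma(u))+b(x+\Gamma(u))\big)\,|\ell\cdot\nu(u)|\,du .
\]
The \emph{value} of the configuration is $m(\cE)^{8\eps}QR^\eps$, where
\[
R=\inf_{e\in\cE}\frac{|\Theta+\iota^{-1}W_e|}{|\Theta|}\ge1 .
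\]
\end{defi}

For fixed $(\Phi,U,f,g)$ the values are bounded. To see this, allow constants to depend on these data for a moment. The theorem of Littman [L], applied to $f\chi_E$ and $g\chi_F$, gives $Q\le C$. Next, $\lambda$ is bounded below, and the image of $m$ under $v$ has bounded density and bounded support. Hence $m(|\ell\cdot N|\le t)\le Ct$ for unit vectors $\ell$, so $\Theta$ contains the ball of radius $c\,m(\cE)$. Finally $\iota^{-1}W_e$ lies in the ball of radius $C/m(\cE)$. Thus $R\le Cm(\cE)^{-8}$.

For each member of the sequence we may therefore fix a configuration whose value is within a factor $1+o(1)$ of the supremum. The set of all edges, with $a=b=0$, has value $m_0^{5+8\eps}$. Since $m(\cE)\le m_0$, our configurations satisfy
\begin{equation}\label{blow}
QR^\eps\ge\tfrac12m_0^5\to\infty .
\end{equation}

\begin{lemma}\label{expand}
These configurations satisfy \textup{(R3)} with the constant $1+o(1)$.
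\end{lemma}

\begin{proof}
Let $s=\pi(x\in E',y\in F')>0$ and $t=\int_{E'}a_E\int_{F'}b_F$. Restrict the configuration to the edges between $E'$ and $F'$, keeping $\Theta,a,b$. Then $\iota$ increases by a factor of at most $1/t$, so the new $R$ is at least $t^4R$. Comparing values gives $s^{5+8\eps}t^{-4+4\eps}\le1+o(1)$.
\end{proof}

\subsection{Exclusion of separated scales}

\begin{lemma}\label{split}
There is no subsequence along which one can find closed symmetric convex sets $V\subset\R^4$, numbers $T\to\infty$ and a fixed $q>0$ with
\[
\pi(N\in V)\ge q,\qquad \pi(N\notin TV)\ge q .
\]
\end{lemma}

\begin{proof}
Suppose there is one. The set $TV\setminus V$ contains $\lfloor\sqrt{\log T}\rfloor$ disjoint shells of ratio $\exp\sqrt{\log T}$. Passing to the lightest of them, we may assume that $\pi(N\in TV\setminus V)\to0$. Call an edge \emph{inner} if $N\in V$, and \emph{outer} if $N\notin TV$. Fix $0<t<1$, put
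\[
F_1=\{y\in F:\ d(y)\,\pi(\text{outer}\,|\,y)\ge t\},
\]
and define $E_1\subset E$ in the same way. Let $\cE'$ consist of the inner edges with $x\in E_1$ or $y\in F_1$.

\medskip\noindent\textbf{Step 1.} \emph{We have $\pi(\cE')\to0$.}

If $\pi(\cE')>0$, form a new configuration from $\cE',E,F$ and
\[
\Theta'=\Theta\cap V,\qquad a'=\tfrac12(a+a_E),\qquad b'=\tfrac12(b+b_F).
\]
Its quantities carry a prime; note that $\iota'\le\iota$. Let $e\in\cE'$, say with $y\in F_1$. Let $Y\subset\Theta$ be the convex set with support function $\ell\mapsto t\,\EE_\pi\big[|\ell\cdot N|\ \big|\ y,\text{ outer}\big]$. By \eqref{cond},
\[
(\iota')^{-1}W'_e\supset\tfrac12\big(\iota^{-1}W_e+Y\big).
\]
By Auerbach's lemma there are linear functionals with $|\ell_i|\le\|\cdot\|_{\Theta'}\le|\ell_1|+\dots+|\ell_4|$. Outer edges have $\|N\|_{\Theta'}\ge T$, so $Y$ contains a vector of $\Theta'$-norm at least $tT/4$. Hence $|\Theta'+Y|\ge ctT|\Theta'|$. As $\Theta'+Y\subset2\Theta$, Lemma~\ref{vol} in the Appendix yields
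\[
|\Theta'+(\iota')^{-1}W_e'|\ge2^{-4}|\Theta'+Y+\iota^{-1}W_e|\ge cR\,|\Theta'+Y|\ge ctTR\,|\Theta'| .
\]
Thus $R'\ge ctTR$. Comparing values gives $\pi(\cE')^{5+8\eps}(ctT)^\eps\le1+o(1)$, and Step 1 follows.

\medskip\noindent\textbf{Step 2.} \emph{The remaining edges violate Lemma~\ref{expand}.}

Let $s_1=\pi(x\in E_1,y\in F_1)$ and $s_2=\pi(x\notin E_1,y\notin F_1)$. The outer edges not counted in $s_1$ have probability at most $2t$, and the inner edges not counted in $s_2$ form $\cE'$. Hence
\[
s_1+s_2\ge1-2t-o(1),\qquad s_1,s_2\ge q-2t-o(1).
\]
Lemma~\ref{expand} and the inequality between the geometric and arithmetic means give $s_1^{1/(2\gamma)}+s_2^{1/(2\gamma)}\le1+o(1)$. Since $2\gamma>1$, this is impossible when $t$ is small in terms of $q$.
\end{proof}

\subsection{Collecting the results}

\begin{proof}[Proof of Proposition~\ref{exist}]
Among the centred ellipsoids that contain $N$ with probability at least $\frac12$, choose one whose volume is less than twice the infimum, which is positive.

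We may assume that it is a ball. Indeed, for $\det A>0$ and $\xi\in\R^3$, transport all data by the volume preserving map $(x',x_4)\mapsto(Ax',\xi\cdot x'+x_4/\det A)$. This preserves $m,\alpha,\beta$, and it acts on both $N$ and $W_e$ by
\[
(t,z)\mapsto\big(t\det A,\ A^{-T}(z+t(\det A)\xi)\big).
\]
Values are unchanged if $\Theta$ is transformed in the same way, and every centred ellipsoid is turned into a ball by one of these maps. Let $\lambda_0$ be the radius of the ball.

Lemma~\ref{split} shows that $|N|\lesssim\lambda_0$. Fix $M$ with $\pi(|N|\le M\lambda_0)\ge\frac9{10}$. If $c$ is small and $|\ell|=1$, the set $\{|N|\le M\lambda_0,\ |\ell\cdot N|\le c\lambda_0\}$ lies in a centred ellipsoid of less than half the volume of our ball. Therefore $\pi(|\ell\cdot N|>c\lambda_0)\ge\frac25$. Lemma~\ref{split}, applied to slabs, now gives
\begin{equation}\label{slab}
\lim_{\delta\to0}\limsup\ \sup_{|\ell|=1}\pi(|\ell\cdot N|\le\delta\lambda_0)=0 .
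\end{equation}
In particular $\Theta$ contains a centred ball of radius $c\lambda_0$. So every edge of $\cE$ satisfies
\begin{equation}\label{rad}
R^{1/4}\le1+C\,\frac{\tau_a(y)+\tau_b(x)}{\iota\lambda_0},
\end{equation}
where $\tau_a(y)=\int_Ua(y-\Gamma)|\nu|\,du$ and $\tau_b(x)=\int_Ub(x+\Gamma)|\nu|\,du$.

The first coordinate of $N$ is $\lambda$. By \eqref{slab}, the edges with $|N|\le\lambda_0$ and $\lambda\ge c\lambda_0$ therefore have probability at least $\frac14$ for small $c$. After a reflection, $\tau_a(y)\ge\tau_b(x)$ holds for at least half of them. We replace $\cE$ by this last set of edges, keeping $E$ and $F$. This changes $\iota$ and $Q$ by bounded factors.

Now (R1) holds, (R2) follows from \eqref{slab}, and (R3) follows from Lemma~\ref{expand}. Put $r=R^{1/4}$, with the original $R$, and $h=a+a_E$. By \eqref{cond} we have $\tau(y)\ge\tau_a(y)+c\,\iota\lambda_0d(y)$, so \eqref{rad} and \eqref{deg} give (R4). Finally $Q^2r\ge(QR^\eps)^2\to\infty$ by \eqref{blow}.
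\end{proof}

\section{Estimates for random neighbours}\label{est}

From now on we work with a regular sequence. Draw an edge $(x,u)$ according to $\pi$, and write $v=v(u)$, $\nu=\nu(u)$. Given this edge, draw independently
\begin{itemize}
\item $u_1,\dots,u_{19}$ from $\pi(\,\cdot\,|\,y)$, and $u_1',\dots,u_{19}'$ from $\pi(\,\cdot\,|\,x)$;
\item $u_0\in U$ with density $\tau(y)^{-1}h(y-\Gamma(u_0))|\nu(u_0)|$.
\end{itemize}
The variables $(y,u_0,\dots,u_{19})$ are the \emph{data at $y$}, and $(x,u_1',\dots,u_{19}')$ are the \emph{data at $x$}. Given $x$, the data at $x$ are independent of all the other variables, and likewise for $y$. With $s_0=|\nu(u_0)|^{-1}$ and $s_i=1$ for $i\ge1$, put
\begin{align*}
v_i&=v(u_i),&\nu_i&=s_i\nu(u_i),&\zeta_i&=s_i(v_i-v),\\
v_i'&=v(u_i'),&\nu_i'&=\nu(u_i'),&\zeta_i'&=v_i'-v .
\end{align*}
By (R1), the vectors $\nu_i,\nu_i',\zeta_i,\zeta_i'$ are bounded. To each of the 39 samples belong a point $p$ and a function $\psi$ with $\int\psi\le2$:
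\[
(p,\psi)=(y-\Gamma(u_0),h),\qquad (y-\Gamma(u_i),a_E),\qquad (x+\Gamma(u_i'),b_F).
\]
By \eqref{cond}, (R1) and (R4), we have the following comparison.

\begin{itemize}
\item[$(*)$] For a sample $\tilde u\ne u_0$, the measure $\psi(p)\,d\tilde u$ dominates the conditional law of $\tilde u$ times a factor $\gtrsim\iota\lambda_0$. The measure $h(p)|\nu(u_0)|\,du_0$ equals the conditional law of $u_0$ times a factor $\gtrsim r\iota\lambda_0$.
\end{itemize}

Our first lemma needs the cutting lemma in its weighted form [CF], [M]: given finitely many planes in $\R^3$ of total weight at most $2$, and $M\ge1$, space can be divided into at most $CM^3$ possibly unbounded simplices, the interior of each being met by planes of total weight at most $1/M$.

\begin{lemma}\label{planes}
If a random plane $\Pi\subset\R^3$ is determined by the data at $x$, then $\dist(v_i,\Pi)\gtrsim1$ for $i\ge1$. If it is determined by the data at $y$, then $\dist(v_i',\Pi)\gtrsim1$.
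\end{lemma}

\begin{proof}
The two statements have the same proof, and we treat the first. Fix $\delta>0$ and $M\ge1$. Since $|v_i|\le C$, we can assign to $\Pi$ a slab $\Sigma$ of width $4\delta$ from a finite family, such that $\dist(v_i,\Pi)\le\delta$ implies $v_i\in\Sigma$. Give each plane the weight $\int\PP(\text{it bounds }\Sigma\,|\,x)\,a_E(x)\,dx$. Here conditional probabilities are set to zero where $d'$, respectively $d$, vanishes. For each open simplex $\omega$ of the resulting cutting, put
\[
\varphi_\omega(x)=\PP(\partial\Sigma\text{ meets }\omega\,|\,x),\qquad \eta_\omega(y)=\PP(v_i\in\omega\,|\,y).
\]
Then $\int\varphi_\omega a_E\le1/M$ and $\sum_\omega\int\eta_\omega b_F\le1$. By the layer cake formula and Jensen's inequality, (R3) extends from characteristic functions to functions with values in $[0,1]$. So the probability that $v_i$ lies in a simplex met by $\partial\Sigma$ is
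\[
\sum_\omega\EE\,\varphi_\omega(x)\eta_\omega(y)\le CM^{-\gamma}\sum_\omega\Big(\int\eta_\omega b_F\Big)^\gamma\le CM^{3-4\gamma}.
\]
The slope $v_i$ has the same absolutely continuous law as $v$. Every other simplex that meets $\Sigma$ is contained in a slab of width $4\delta$. Hence
\[
\PP(\dist(v_i,\Pi)\le\delta)\le CM^{3-4\gamma}+CM^3\sup_{\Pi_0}\pi(\dist(v,\Pi_0)\le2\delta).
\]
Take the upper limit, let $\delta\to0$ using (R2), and then let $M\to\infty$ using $\gamma>\frac34$.
\end{proof}

\begin{lemma}\label{four}
Let $\Delta$ be the largest modulus of a determinant of four of the vectors $\nu_i,\nu'_i$. Then $Qr\Delta^2\lesssim1$.
\end{lemma}

\begin{proof}
Since $|\nu_0|=1$, Cramer's rule shows that some determinant containing $\nu_0$ has modulus at least $c\Delta$. So fix four samples $\tilde u_1,\dots,\tilde u_4$ with $\tilde u_1=u_0$. Let $(p_k,\psi_k)$ belong to $\tilde u_k$, and let $\Delta_0$ be the modulus of the corresponding determinant. For fixed $u$, the map
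\[
(x,\tilde u_1,\dots,\tilde u_4)\mapsto(p_1,\dots,p_4)
\]
has Jacobian $|\det(\nu(\tilde u_k))_k|=|\nu(u_0)|\Delta_0$.

Fix the image point. A preimage is determined by $x$, which is a common boundary point of four convex sets. Each of these has the form $p_k-\Gamma(u)+\operatorname{epi}\Phi$ or $p_k-\operatorname{epi}\Phi$, and its outer normal at $x$ is $\pm(v(\tilde u_k),-1)$. Multiply the first normal by $s_0$. The four normals then span a parallelepiped of volume $\Delta_0$, which lies in the normal cone at $x$ of the intersection of the four sets. Normal cones at distinct points of a convex set have disjoint interiors. Moreover, the parallelepiped lies in a fixed ball when $|v(\tilde u_k)|\le C$ for $k\ge2$. Hence the sum of $\Delta_0$ over all such preimages is bounded, and on this region the area formula gives
\[
\int\prod_{k=1}^4\psi_k(p_k)\,|\nu(u_0)|\,\Delta_0^2\;dx\,d\tilde u_1\cdots d\tilde u_4\le C .
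\]
Integrate against $K(u)\,du$ over $\{|v(u)|\le C\}$. This measure has bounded mass because $\nabla\Phi$ is injective. By \eqref{ident}, $(*)$ and Markov's inequality we obtain $m(\cE)\lambda_0^{-4}\,r(\iota\lambda_0)^4\Delta_0^2\lesssim1$, as required.
\end{proof}

The next estimate remains useful when $\Delta$ is small. For a function $\rho\ge0$ on $\R^3$ and a $3\times k$ matrix $Z$, put
\[
\theta(\rho;Z)=\int_{[0,1/4]^k}\rho(v+Zc)\,dc .
\]

\begin{lemma}\label{stars}
Let $\rho,\rho'\ge0$ be random functions on $\R^3$ with integrals at most $C$, where $\rho$ is determined by the data at $y$ and $\rho'$ by the data at $x$. Let $k\in\{1,2\}$. Let the columns of $Z$ be $k$ of the vectors $\zeta_i$, and those of $Z'$ be $3-k$ of the vectors $\zeta_i'$. Then
\[
\cP(Z;Z'):=\det(Z,Z')^2\,\theta(\rho';Z)\,\theta(\rho;Z')
\]
satisfies $Q\,\cP(Z;Z')\lesssim1$. If $\zeta_0$ is a column of $Z$, then even $Qr\,\cP(Z;Z')\lesssim1$.
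\end{lemma}

\begin{proof}
Let $\tilde u_1,\dots,\tilde u_k$ be the samples that occur in $Z$, with associated $(p_i,\psi_i)$. Put $\tilde u_0=u$ and $p_0=x$, so that $p_i=y-\Gamma(\tilde u_i)$ for all $i$. Let $\tilde Z$ have the columns $v(\tilde u_i)-v$. On the set where $\tilde Z$ has rank $k$ and $c\in[0,\frac14]^k$, consider the map
\[
(y,\tilde u_0,\dots,\tilde u_k,c)\mapsto(p_0,\dots,p_k,z),\qquad z=v+\tilde Zc=\sum_{i=0}^kc_i\,v(\tilde u_i),
\]
where $c_0=1-c_1-\dots-c_k\ge\frac12$. Both sides have dimension $4k+7$.

\medskip\noindent\textbf{Step 1.} \emph{The map is injective.}

Write points of $\R^4$ as $y=(y',y_4)$. The strictly convex functions $G_i(\xi)=p_{i,4}+\Phi(\xi-p_i')$ all take the value $y_4$ at $\xi=y'$, with gradients $v(\tilde u_i)$. Hence $z$ is a subgradient of $\max_iG_i$ at $y'$, and $y'$ is the unique minimiser of $\max_iG_i(\xi)-z\cdot\xi$. So the image point determines $y$, then the $\tilde u_i$, and then $c$.

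\medskip\noindent\textbf{Step 2.} \emph{Its Jacobian is at least $\frac14J(H,\tilde Z)$, where $H=D^2\Phi(u)$ and $J$ is defined in Lemma~\ref{fischer}.}

Use $p_i'=y'-\tilde u_i$ as variables in place of $\tilde u_i$. For fixed $p_i'$ it remains to consider
\[
(y_4,y',c)\mapsto\big(p_{0,4},\ z,\ (p_{0,4}-p_{i,4})_{i=1}^k\big).
\]
Only the first component depends on $y_4$, with derivative $1$. The derivative of the others with respect to $(y',c)$ is
\[
\begin{pmatrix}H_c&\tilde Z\\ \tilde Z^T&0\end{pmatrix},\qquad H_c=\sum_{i=0}^kc_iD^2\Phi(\tilde u_i)\ge\tfrac12H .
\]
The claim now follows from Lemma~\ref{fischer}.

\medskip\noindent\textbf{Step 3.} \emph{Conclusion.}

Let $\bar\rho_x=\EE[\rho'\,|\,x]$, set to zero where $d'(x)=0$. The function $a_E(p_0)\bar\rho_{p_0}(z)\prod_{i\ge1}\psi_i(p_i)$ has bounded integral. By Steps 1 and 2,
\[
\int a_E(x)\prod_{i=1}^k\psi_i(p_i)\,J(H,\tilde Z)\,\theta(\bar\rho_x;\tilde Z)\;dy\,du\,d\tilde u_1\cdots d\tilde u_k\le C .
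\]
If $\zeta_0$ is not a column of $Z$, then $\tilde Z=Z$, and we put $r^*=1$. Otherwise we put $r^*=r$. In that case one column of $\tilde Z$ is $|\nu(u_0)|\zeta_0$, and rescaling the corresponding $c_i$ shows that
\[
J(H,\tilde Z)\,\theta(\bar\rho_x;\tilde Z)\ge|\nu(u_0)|\,J(H,Z)\,\theta(\bar\rho_x;Z).
\]
On $\cE$ we have $a_E(x)\,dy\,du=\iota\lambda\,b_F(y)^{-1}d\pi$. By $(*)$, the integral above therefore bounds an expectation. In this expectation $\bar\rho_x$ may be replaced by $\rho'$, by conditional independence. Markov's inequality gives
\[
r^*J(H,Z)\,\theta(\rho';Z)\lesssim b_F(y)\,(\iota\lambda_0)^{-k-1}.
\]
With the endpoints interchanged, the same argument gives
\[
J(H,Z')\,\theta(\rho;Z')\lesssim a_E(x)\,(\iota\lambda_0)^{-(3-k)-1}.
\]
The same Hessian $H$ occurs in both estimates. We multiply them and apply Lemma~\ref{fischer} and \eqref{ident}:
\[
r^*K\,\cP(Z;Z')\lesssim a_E(x)b_F(y)(\iota\lambda_0)^{-5}\le K/Q. \qedhere
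\]
\end{proof}

\section{Proof of the main theorem}\label{end}

It remains to prove Theorem~\ref{core}. Assume that $Q^2r\to\infty$ along our regular sequence. As $r\ge1$, also $Qr\to\infty$. By Lemma~\ref{four},
\begin{equation}\label{flat}
\Delta\to0\quad\text{in probability.}
\end{equation}

\subsection{Application of the estimates from Section~\ref{est}}

We show that the slopes at $y$ and at $x$ lie close to two transversal lines. Let $B$ be the line through $v_1,v_2$ and $B'$ the line through $v_1',v_2'$, with unit directions $\be,\be'$. Put
\[
w=\max_{0\le i,k,l\le19}|\nu_i\wedge\nu_k\wedge\nu_l|,\qquad w'=\max_{1\le i,k,l\le19}|\nu'_i\wedge\nu'_k\wedge\nu'_l| .
\]
These numbers are almost surely positive, because the conditional laws of the slopes are absolutely continuous. Note that $B,w$ are determined by the data at $y$, and $B',w'$ by the data at $x$. Finally let
\[
D_{ik}=|\det(\zeta_i,\zeta_k,\be')|,\qquad D'_{ik}=|\det(\zeta'_i,\zeta'_k,\be)| .
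\]

\begin{lemma}\label{lines}
There is an event of probability at least $\frac14$ on which the following statements hold with non-random constants.
\begin{enumerate}
\item[(i)] $w,w'=o(1)$ and $|\be\wedge\be'|\approx1$.
\item[(ii)] $\dist(v,B)=O(w)$, and $\zeta_i=t_i\be+O(w)$ with $|t_i|\approx1$ for $0\le i\le19$. Both signs occur among $t_1,\dots,t_{19}$.
\item[(iii)] There are $i,k$ with $t_it_k<0$ and $D_{ik}\approx w$.
\item[(iv)] The analogues of \textup{(ii)} and \textup{(iii)} hold for $B',w',\zeta_i',t_i',\be',D'_{ik}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{All $|\zeta_i|$ and $|\zeta_i'|$, as well as $|v_1-v_2|$, $|v_1'-v_2'|$ and $|\zeta_1\wedge\zeta_1'|$, are $\gtrsim1$.}

By \eqref{flat} and boundedness,
\[
\det\EE[\nu_1\nu_1^T\,|\,y]=\tfrac1{24}\,\EE[\det(\nu_1,\dots,\nu_4)^2\,|\,y]\to0
\]
in mean. An eigenvector for the least eigenvalue therefore defines a plane $\Pi_y$, depending on $y$ only, whose distances from $v$ and from $v_1,\dots,v_{19}$ tend to zero in probability. By Lemma~\ref{planes}, $\dist(v_i',\Pi_y)\gtrsim1$. If $\mathbf n$ is a unit normal of $\Pi_y$, we thus have $|\mathbf n\cdot\zeta_i'|\gtrsim1$, while $\mathbf n\cdot\zeta_1\to0$ in probability. In particular $|\zeta_i'|\gtrsim1$, and by symmetry $|\zeta_i|\gtrsim1$ for $i\ge1$. It follows that
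\[
|\zeta_1\wedge\zeta_1'|\ge|(\mathbf n\cdot\zeta_1')\zeta_1-(\mathbf n\cdot\zeta_1)\zeta_1'|\gtrsim1 .
\]
The vectors $v_1-v_2$ and $v_1'-v_2'$ have the same laws as $\zeta_1$ and $\zeta_1'$. Finally, given $(y,u_0)$, the slopes $v$ and $v_1$ are independent and identically distributed. Hence $\PP(|v-v_0|\le\delta)^2\le\PP(|\zeta_1|\le2\delta)$. So $|v-v_0|\gtrsim1$, and $|\zeta_0|\gtrsim1$ because $|v|\le C$.

\medskip\noindent\textbf{Step 2.} \emph{If $i,k,l$ realise the maximum $w$, then}
\begin{equation}\label{twist}
|\det(\nu_i,\nu_k,\nu_l,\nu_1')|\gtrsim w .
\end{equation}

The plane $\Pi$ through $v_i,v_k,v_l$ is determined by the data at $y$, and it meets a fixed ball. The determinant is therefore comparable to $w\dist(v_1',\Pi)$, and Lemma~\ref{planes} applies. The same argument works at $x$, with $\nu_1$ in place of $\nu_1'$. By \eqref{flat}, $w,w'\to0$ in probability.

\medskip\noindent\textbf{Step 3.} \emph{Choice of the event.}

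The twenty points $v,v_1,\dots,v_{19}$ are exchangeable. Break ties at random. With probability $\frac3{20}$, the vector $\nu$ belongs to the triple among $\nu,\nu_1,\dots,\nu_{19}$ with the largest wedge product. With probability $\frac2{20}$, the point $v$ belongs to the pair at the largest distance. We exclude these two events and their analogues at $x$, which leaves probability at least $\frac12$. After removing a further event of probability at most $\frac14$, the estimates of Steps 1 and 2 hold with non-random constants, and $w,w'=o(1)$ uniformly. We work on what remains. The primed statements have the same proofs as the unprimed ones.

\medskip\noindent\textbf{Step 4.} \emph{Proof of \textup{(i)} and \textup{(ii)}.}

By Step 3, $|\nu\wedge\nu_1\wedge\nu_2|\le w$. Since $|\nu_1\wedge\nu_2|\ge|v_1-v_2|\ge c$, the vector $\nu$ and all $\nu_i$ lie within $O(w)$ of the span of $\nu_1,\nu_2$. So does $(0,\zeta_i)=\nu_i-s_i\nu$. This gives $\dist(v,B)=O(w)$ and $\zeta_i=t_i\be+O(w)$. Step 1 then yields $|t_i|\approx1$ and $|\be\wedge\be'|\approx1$. If $t_1,\dots,t_{19}$ all had the same sign, $v$ would belong to the pair at the largest distance, which was excluded.

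For later use we record that (ii) implies $|\zeta_i\wedge\zeta_k|=O(w)$, and hence
\begin{equation}\label{dets}
|\det(\zeta_i,\zeta_k,\zeta_l')|=|t_l'|D_{ik}+O(ww'),\qquad
|\det(\zeta_l,\zeta_i',\zeta_k')|=|t_l|D'_{ik}+O(ww').
\end{equation}

\noindent\textbf{Step 5.} \emph{Proof of \textup{(iii)}.}

In \eqref{twist}, insert $\nu_1'=\nu+(0,\zeta_1')$ and $\nu_i=s_i\nu+(0,\zeta_i)$, and expand. The result is $\pm\det(\zeta_i,\zeta_k,\zeta_l)=O(w^2)$, plus three terms of the form $\pm s_l\det(\zeta_i,\zeta_k,\zeta_1')$. By \eqref{dets}, some pair, which we call $i,k$, has $D_{ik}\approx w$. If $t_it_k>0$, choose $l$ with $t_l$ of the opposite sign. The projections $\xi_i$ of the $\zeta_i$ to the plane orthogonal to $\be'$ have length $\approx1$, and the linear relation between three vectors in a plane gives
\[
|\xi_l|D_{ik}\le|\xi_i|D_{kl}+|\xi_k|D_{il}.
\]
So one of the pairs $i,l$ and $k,l$ is as required.
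\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{core}]
For $i\ge1$ let $L_i$ be the line through $v_i$ and $v_0$. Let $M$ be large in terms of the constants in Lemma~\ref{lines}. On the ball $|z|\le M$ define
\begin{align*}
\rho'(z)&=(w')^{-2}\chi_{\{\dist(z,B')\le Mw'\}},\\
\rho(z)&=w^{-2}\chi_{\{\dist(z,B)\le Mw\}}+\sum_{i=1}^{19}w^{-1/2}\dist(z,L_i)^{-3/2}\chi_{\{\dist(z,L_i)\le Mw\}},
\end{align*}
and let both functions vanish elsewhere. They satisfy the hypotheses of Lemma~\ref{stars}. Let $\cP_1$ be the maximum of $\cP(Z;Z')$ over all choices of columns, and $\cP_2$ the maximum over those that use $\zeta_0$. Then $Q^2r\,\cP_1\cP_2\lesssim1$. We obtain a contradiction by showing that
\begin{equation}\label{goal}
\cP_1\cP_2\ge c
\end{equation}
on the event of Lemma~\ref{lines}.

Since $\dist(v,B')=O(w')$, we have
\begin{equation}\label{one}
\theta(\rho';\zeta_0)\ge c/w' .
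\end{equation}
If $t_it_k<0$, the projections of $\zeta_i,\zeta_k$ along $\be'$ have length $\approx1$ and almost opposite directions. Lemma~\ref{wedge} therefore gives the first of the following estimates, and the second follows in the same way:
\begin{equation}\label{two}
\begin{aligned}
\theta(\rho';\zeta_i,\zeta_k)&\ge c/\max(w',D_{ik})&&\text{if }t_it_k<0,\\
\theta(\rho;\zeta_i',\zeta_k')&\ge c/\max(w,D'_{ik})&&\text{if }t_i't_k'<0.
\end{aligned}
\end{equation}
Let $Z_*$ and $Z_*'$ be the pairs of vectors provided by Lemma~\ref{lines}\,(iii) and (iv).

\medskip\noindent\underline{Case 1: $w\le w'$.}
By \eqref{dets}, \eqref{one} and \eqref{two},
\[
\cP_1\ge\cP_2\ge\cP(\zeta_0;Z_*')\ge c\,(w')^2\cdot\frac1{w'}\cdot\frac1{w'}=c .
\]

\noindent\underline{Case 2: $w'<w$.}
Choose $i\ge1$ with $t_it_0<0$, and put $D=\max(D_{i0},w')=O(w)$. The line $L_i$ passes through $v+\zeta_i$ in the direction
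\[
\eta=\zeta_0-s_0\zeta_i=(t_0-s_0t_i)\be+O(w),\qquad|t_0-s_0t_i|\approx1 .
\]
Hence $\dist(v,L_i)=O(w)$ and $|\eta\wedge\be'|\approx1$. The distance between $L_i$ and the line $v+\R\be'$ equals $|\det(\zeta_i,\eta,\be')|/|\eta\wedge\be'|\approx D_{i0}$. So there is $t=O(w)$ with $\dist(v+t\be',L_i)=O(D)$.

Choose $l$ with $t\,t_l'\ge0$. Let $Z'$ be either the single column $\zeta_l'$ or the pair $Z_*'$, and let $\mathbf t'$ be the vector of the corresponding numbers $t_k'$. In both cases the set of $c\in[0,\frac14]$, respectively $c\in[0,\frac14]^2$, with $|\mathbf t'\cdot c-t|\le D$ has measure at least a constant times $D$. Here we use that $t,D=o(1)$, and that the two entries of $\mathbf t'$ have opposite signs when $Z'=Z_*'$. On this set $\dist(v+Z'c,L_i)=O(D)$. The singular part of $\rho$ therefore yields
\begin{equation}\label{sing}
\theta(\rho;\zeta_l')\ge c(wD)^{-1/2},\qquad \theta(\rho;Z_*')\ge c(wD)^{-1/2}.
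\end{equation}
By \eqref{dets}, \eqref{two} and \eqref{sing},
\[
\cP_1\ge\cP(Z_*;\zeta_l')\ge c\,w^2\cdot w^{-1}\cdot(wD)^{-1/2}=c\,(w/D)^{1/2}.
\]
For $\cP_2$ we use $\cP(\zeta_i,\zeta_0;\zeta_l')$ if $D=D_{i0}$, and $\cP(\zeta_0;Z_*')$ if $D=w'$. In either case the determinant has modulus $\approx D$ by \eqref{dets}, since $ww'=o(D)$. The factor involving $\rho'$ is at least $c/D$, by \eqref{two} or \eqref{one} respectively. Thus
\[
\cP_2\ge c\,D^2\cdot D^{-1}\cdot(wD)^{-1/2}=c\,(D/w)^{1/2}.
\]
This proves \eqref{goal}, and with it Theorems~\ref{core}, \ref{graph} and~\ref{thm}.
\end{proof}

\section{On the role of the dimension}\label{dim}

In Lemma~\ref{stars} the coefficients $c_i$ have to be non-negative, since otherwise the minimisation problem is no longer convex. This is why \eqref{two} requires slopes on both sides of $v$. For $n=4$, Lemma~\ref{lines} confines the slopes at each endpoint to a neighbourhood of a line, and on a line a typical point lies between two others. For $n\ge5$ the slopes at an endpoint might instead follow a strictly convex plane curve, on which no point lies in the convex hull of the others. Our argument does not cover this situation.

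\section{Appendix}

We collect three elementary facts that were used above.

\begin{lemma}\label{vol}
Let $\Theta,\Theta_1\subset\R^4$ be symmetric convex bodies with $\Theta_1\subset2\Theta$, and let $W$ be compact. Then $|\Theta+W|/|\Theta|\le5^4\,|\Theta_1+W|/|\Theta_1|$.
\end{lemma}

\begin{proof}
Take a maximal family of points $z_i\in W$ for which the sets $z_i+\Theta_1$ are disjoint. It has at most $|\Theta_1+W|/|\Theta_1|$ members. The sets $z_i+2\Theta_1$ cover $W$, so the sets $z_i+5\Theta$ cover $\Theta+W$.
\end{proof}

\begin{lemma}\label{fischer}
For a positive definite $3\times3$ matrix $H$ and a $3\times k$ matrix $Z$, let
\[
J(H,Z)=\left|\det\begin{pmatrix}H&Z\\Z^T&0\end{pmatrix}\right| .
\]
Then $J$ is increasing in $H$ and homogeneous of degree $3-k$ in $H$. If $Z'$ is a $3\times(3-k)$ matrix, then
\[
J(H,Z)\,J(H,Z')\ge\det H\cdot\det(Z,Z')^2 .
\]
\end{lemma}

\begin{proof}
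We may assume that $Z$ has rank $k$. In an orthonormal basis adapted to its range one finds $J(H,Z)=\det(Z^TZ)\det H_\perp$, where $H_\perp$ is the restriction of the form $H$ to the orthogonal complement of that range. This gives the first assertion. By taking the Schur complement, we also have $J(H,Z)=\det H\cdot\det(Z^TH^{-1}Z)$. Fischer's inequality states that the determinant of a positive semidefinite block matrix is at most the product of the determinants of its diagonal blocks. Applied to $(Z,Z')^TH^{-1}(Z,Z')$, it gives the second assertion.
\end{proof}

\begin{lemma}\label{wedge}
Let $\xi_1,\xi_2\in\R^2$ satisfy $|\xi_1|\approx|\xi_2|\approx-\xi_1\cdot\xi_2\approx1$, and let $0<\delta\le1$. Then
\[
\big|\{(c_1,c_2)\in[0,\tfrac14]^2:\ |c_1\xi_1+c_2\xi_2|\le\delta\}\big|\ge\frac{c\,\delta^2}{\max(\delta,|\xi_1\wedge\xi_2|)} .
\]
\end{lemma}

\begin{proof}
Write $\xi_2=-s\xi_1+\eta$ with $\eta\perp\xi_1$. Then $s\approx1$ and $|\eta|\approx|\xi_1\wedge\xi_2|$. For a small constant $c'$, the set contains all points with $0\le c_2\le c'\min(1,\delta/|\eta|)$ and $0\le c_1-sc_2\le c'\delta$.
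\end{proof}

\end{document}
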